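\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\lr}{\mathsf{lr}}
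\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the Elmendorf--Piacenza theorem for operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonventre and Pereira showed that passage to graph fixed points is a Quillen equivalence from $G$-operads to genuine equivariant operads. We give a short proof of this theorem, for every weak indexing system and every base category that they allow.

The only genuine operads that we compute are the free ones. The general case reduces to the fact that fixed points preserve the reflexive coequalizer presenting a cell attachment of ordinary operads.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of equivariant homotopy theory rests on the fact that fixed points, though they are limits, commute with the colimits used to attach cells. For a finite group $G$, the standard illustration is the theorem of Elmendorf \cite{Elm83} and Piacenza \cite{Pia91} comparing $G$-spaces with presheaves on the orbit category. The functor $X\mapsto (X^H)_{H\leq G}$ matches the cells of the two theories and respects their attachment, so that every cofibrant presheaf is the system of fixed points of a $G$-space.

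A $G$-operad $\O$ has more fixed points to keep track of. By work of Blumberg and Hill \cite{BH15}, norm maps on $\O$-algebras are parametrized by the spaces $\O(n)^\Gamma$, where $\Gamma\leq G\times\Sigma_n$ is a \emph{graph subgroup}, i.e.\ meets $\Sigma_n$ trivially. Bonventre and Pereira \cite{BP21} axiomatized the structure formed by these spaces under the name \emph{genuine equivariant operad}, and their main theorem is the corresponding version of the Elmendorf--Piacenza equivalence.

The argument for spaces does not carry over directly, since a pushout of operads is not a pushout of underlying objects. The solution in \cite{BP21} is to filter cell attachments of genuine operads by means of $G$-trees, and then to recognize each layer of the filtration as a system of fixed points. Both steps are long.

Our starting point is that neither step is needed. Write $\P\gen Y$ for the result of freely adjoining operations $Y$ to $\P$. The result $\P[u]$ of attaching a cell $u\colon A\to B$ is given by a reflexive coequalizer
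\begin{equation}\label{INTRO EQ}
\P\gen{A\amalg B}\rightrightarrows \P\gen B\longrightarrow \P[u],
\end{equation}
and such coequalizers are computed on underlying objects. This suggests proving, by induction over cells, that $\P\gen Y$ is a system of fixed points \emph{for all cofibrant $Y$ at once}. The induction begins with free operads, where one only has to list labeled trees. In the inductive step the first two terms of \eqref{INTRO EQ} are covered by the hypothesis. All that remains is to see that fixed points preserve the same coequalizer for \emph{ordinary} $G$-operads, and this question involves neither $G$-trees nor indexing systems.

\subsection{Main results}

Fix a finite group $G$ and a weak indexing system $\F$. We write $\Op_\F(\V)$ for the category of genuine operads in $\V$ with levels indexed by $\F$. We write $\Op^G_\F(\V)$ for the category $\Op^G(\V)$ of $G$-operads, with weak equivalences and fibrations tested on the fixed points of the subgroups in $\F$. The definitions are recalled in \S\ref{PRELIM SEC}. The following is \cite[Thm.~III]{BP21}.

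\begin{mainthm}[Bonventre--Pereira]\label{MAIN THM}
If $\V$ is $(\sSet,\times)$ or $(\sSet_*,\wedge)$, then
\begin{equation}\label{ADJ EQ}
\iota^*\colon \Op_\F(\V)\rightleftarrows \Op^G_\F(\V)\colon \iota_*
\end{equation}
is a Quillen equivalence. This includes $\Op_G(\V)\rightleftarrows\Op^G(\V)$, the case where $\F$ consists of all graph subgroups.

The same holds for the corresponding semi-model structures whenever $\V$ is \textup{(i)} a cofibrantly generated and \textup{(ii)} closed symmetric monoidal model category with cofibrant unit, having \textup{(iii)} cellular fixed points, \textup{(iv)} cofibrant symmetric pushout powers, \textup{(v)} diagonals, and \textup{(vi)} cartesian fixed points.
\end{mainthm}

In both settings, being a Quillen equivalence means that $\iota_*$ preserves fibrations and trivial fibrations and that, for $\P$ cofibrant and $\O$ fibrant, a map $\iota^*\P\to\O$ is a weak equivalence if and only if its adjoint is. As in \cite{BP21}, this is deduced from a point-set statement.

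\begin{mainthm}\label{UNIT THM}
For $\V$ as in either part of Theorem \ref{MAIN THM}, the unit $\eta\colon\P\to\iota_*\iota^*\P$ is an isomorphism for every cofibrant $\P\in\Op_\F(\V)$.
\end{mainthm}

From \cite{BP21} we take only what is needed to state these theorems, namely the construction of $\Op_\F(\V)$ and of the adjunction \eqref{ADJ EQ}. In particular, we do not use the existence results \cite[Thms.~I, II]{BP21} for the (semi-)model structures. These are recovered in \S\ref{MODEL SEC} (for the smallness convention involved in the semi-model case, see Remark \ref{SMALL REM}).

\subsection{Context and earlier work}

\subsubsection*{The original proof}

The filtration of genuine operads in \cite[\S\S5.1--5.3, App.~A]{BP21} is extracted from a bisimplicial resolution, using labeled planar strings and a category of extension trees. Its layers are then analyzed in \cite[\S\S6.1--6.4]{BP21}. That analysis needs families of subgroups of wreath products and of tree automorphism groups, a cofibrancy theorem for pushout powers of equivariant maps, and a formula for the fixed points of those powers. None of these appears below. Their place is taken by the induction just described and by Lemma \ref{FORK LEM}(b), which we believe to be the new ingredients. We are not aware of another proof of Theorem \ref{MAIN THM}. Model structures on $G$-operads are also constructed in \cite{GW18} and \cite{BP22}.

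\subsubsection*{Borrowed and related ideas}

Showing that the unit is invertible on cell complexes is the usual route to theorems of this type. We follow Stephan \cite{Ste16}, who builds on notes of Guillou. Fixed points of free operads in $G$-sets were studied through trees by Rubin \cite{Rub21}, and \S\ref{FREE SEC} is in the same spirit. In \cite[\S\S6.4--6.5]{BP21} the free case is obtained as a consequence of the main lemma, so we are reversing the order of deduction. The degreewise freeness of simplicial cell algebras and the path object argument go back to Quillen \cite[II.4]{Qui67}. The filtration in Lemma \ref{FORK LEM} is a version of the one of Elmendorf--Mandell \cite{EM06} and Harper \cite{Har09}, and its use in proving cofibrancy of enveloping operads is standard; see e.g.\ \cite{Fre09,WY18}.

For algebras over a fixed $G$-operad, monads on orbital presheaves that are compatible with fixed points were introduced by Costenoble--Waner \cite{CW91} and recently reworked by Kong--May--Zou \cite{KMZ26}. The closest relative of Proposition \ref{EXT PROP}(b) known to us is due to Marc \cite{Mar26}. He uses enveloping operads to show that fixed points preserve certain sifted colimits of cellular diagrams of algebras over a $\Sigma$-free simplicial $G$-operad.

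\subsection{Outline}

\S\ref{PRELIM SEC} collects definitions and formal facts. \S\ref{FREE SEC} computes free genuine operads, which is already enough to treat cell complexes in the simplicial case. \S\ref{EXT SEC} studies the coequalizer \eqref{INTRO EQ} for ordinary operads, and is needed only for general $\V$. \S\ref{COF SEC} carries out the induction, checks the model axioms, and proves Theorems \ref{MAIN THM} and \ref{UNIT THM}.

\section{Preliminaries}\label{PRELIM SEC}

Throughout, $\V$ is a bicomplete closed symmetric monoidal category with unit $\mathbf 1$ and initial object $\emptyset$. We write $\square$ for the pushout product, and $E\cdot X$ for the coproduct of copies of $X$ indexed by a set $E$.

\subsection{Genuine cofibrations and fixed points}

Suppose that $\V$ is a model category and $K$ a finite group. A \emph{genuine (trivial) cofibration} in $\V^K$ is a retract of a transfinite composite of pushouts of maps $K/H\cdot f$, with $H\leq K$ and $f$ a (trivial) cofibration of $\V$. The last four hypotheses of Theorem \ref{MAIN THM} read as follows, with $K$ ranging over all finite groups.

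\begin{enumerate}[(i),start=3]
\item For $H,H'\leq K$, the functor $(-)^H\colon\V^K\to\V$ preserves directed colimits, as well as pushouts along $K/H'\cdot f$ for $f$ a cofibration. Moreover, $(K/H')^H\cdot X\to(K/H'\cdot X)^H$ is invertible for all $X\in\V$.
\item If $f$ is a (trivial) cofibration and $k\geq1$, then $f^{\square k}$ is a genuine (trivial) cofibration in $\V^{\Sigma_k}$.
\item The symmetry isomorphisms extend to natural \emph{diagonals} $\bigotimes_{e\in E}X_e\to\bigotimes_{e'\in E'}X_{\phi(e')}$, defined for surjections $\phi\colon E'\to E$ of finite sets and compatible with composition and with $\otimes$.
\item If $K$ acts on a finite family $(X_e)_{e\in E}$, with $K_e$ the stabilizer of $e$, then diagonals induce an isomorphism $\bigotimes_{[e]\in E/K}X_e^{K_e}\to(\bigotimes_{e\in E}X_e)^K$.
\end{enumerate}

The following facts are standard (cf.\ \cite[\S2]{Ste16}, \cite[\S6.1]{BP21}). We include the proof for completeness.

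\begin{lemma}\label{GEN LEM}
Suppose that $\V$ satisfies \textup{(i)--(iii)}.
\begin{enumerate}[(a)]
\item Restriction and induction along any homomorphism of finite groups preserve genuine (trivial) cofibrations. In particular, so does passage to orbits $\V^{K\times K'}\to\V^K$.
\item If $f,g$ are genuine cofibrations in $\V^K$ then so is $f\square g$, and it is trivial if either $f$ or $g$ is.
\item The functor $(-)^H$ sends genuine (trivial) cofibrations to (trivial) cofibrations. It preserves pushouts along genuine cofibrations and coproducts of genuinely cofibrant objects.
\item Let $K$ act on $X=\coprod_{t\in E}X_t$, permuting the summands, and suppose that each $X_t$ is genuinely cofibrant for its stabilizer $K_t$. Then $X^K\cong\coprod_{t\in E^K}X_t^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors in (a) and (b) preserve colimits in each variable, so it suffices to consider generators. There the result has the form $E\cdot f$, with $E$ a finite set with an action and $f$ a (trivial) cofibration of $\V$.

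For (c), consider the maps $f$ such that $f^H$ is a (trivial) cofibration and $(-)^H$ preserves every pushout along $f$. By (iii) this class contains the generators and is closed under transfinite composition. It is closed under pushouts by the pasting law. It is closed under retracts because, if $f$ is a retract of $f'$, each pushout square along $f$ is a retract of one along $f'$. This proves the first two claims. The last follows since $\emptyset^H=\emptyset$ and a coproduct is a transfinite composite of pushouts of the maps $\emptyset\to X_t$.

For (d), by (a) and (c) it suffices to show that $(K\cdot_{K_t}X_t)^K=\emptyset$ when $K_t\neq K$. But $K\cdot_{K_t}X_t$ is then a retract of an object built from cells $K/H\cdot f$ with $H\neq K$, and $(K/H\cdot f)^K$ is the identity of $\emptyset$.
\end{proof}

\subsection{Genuine equivariant operads}\label{GENOP SEC}

We recall the objects appearing in Theorem \ref{MAIN THM} from \cite[\S3.3, \S4]{BP21}, assuming that $\V$ has diagonals. Trees are finite and rooted, and may have vertices with no inputs, or no vertices at all. We omit the planar orders used in \cite{BP21}, which does not change the categories below up to equivalence.

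A \emph{$G$-tree} is a finite forest with a $G$-action that is transitive on components. A \emph{quotient} is a $G$-map between $G$-trees that restricts to an isomorphism on each component. The $G$-trees whose components are corollas, together with quotients, form the category $\Sigma_G$ of \emph{$G$-corollas}, which we take to be small. For a $G$-tree $T$, let $\lr(T)\in\Sigma_G$ be the $G$-corolla with the same leaves and roots. Let $V_G(T)$ be the set of orbits of vertices, and $T_v\in\Sigma_G$ the $G$-corolla formed by the vertices in the orbit $v$.

A quotient $T'\to T$ induces a surjection $V_G(T')\to V_G(T)$ and quotients between the corresponding $G$-corollas. Hence, for $X\colon\Sigma_G^{op}\to\V$, diagonals make $\bigotimes_vX(T_v)$ a contravariant functor of $T$. Its left Kan extension along $\lr$ is
\begin{equation}\label{FG EQ}
\mathbb F_GX(C)=\colim_{(T,\ C\to\lr(T))}\ \bigotimes_{v\in V_G(T)}X(T_v).
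\end{equation}
Substitution of trees into vertices makes $\mathbb F_G$ a monad, and $\Op_G(\V)$ is its category of algebras. An algebra is thus a presheaf $\P$ with maps $\bigotimes_v\P(T_v)\to\P(\lr(T))$ that are natural, unital and associative.

A \emph{weak indexing system} $\F$ is a sieve $\Sigma_\F\subseteq\Sigma_G$ that contains $\lr(T)$ whenever it contains every $T_v$. We regard presheaves on $\Sigma_\F$ as presheaves on $\Sigma_G$ by extending them by $\emptyset$. The monad $\mathbb F_G$ then restricts to these, and $\Op_\F(\V)$ is the category of algebras for the restriction.

Let $C\in\Sigma_G$ have components of arity $n=n_C$. Identify one component with the standard corolla $C_n$, and let $H\leq G$ be its stabilizer. This determines a quotient
\[
\pi\colon G\cdot C_n\longrightarrow C.
\]
The group $\Gamma_C$ of automorphisms of $G\cdot C_n$ over $C$ acts freely on components, and $(G\cdot C_n)/\Gamma_C=C$. Viewed in $\operatorname{Aut}(G\cdot C_n)^{op}=G\times\Sigma_n^{op}$, it is the graph subgroup describing the action of $H$ on $C_n$. The subgroups ``in $\F$'' are the $\Gamma_C$ with $C\in\Sigma_\F$. On underlying objects, the adjunction \eqref{ADJ EQ} and its unit are given, for $C\in\Sigma_\F$, by
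\begin{equation}\label{UNIT EQ}
\iota^*\P(n)=\P(G\cdot C_n),\qquad
\iota_*\O(C)=\O(n_C)^{\Gamma_C},\qquad
\eta=\pi^*\colon\P(C)\to\P(G\cdot C_{n_C})^{\Gamma_C}.
\end{equation}

\subsection{Cell attachments}\label{CELL SEC}

Let $S$ be the set of objects of $\Sigma_\F$, and let $\M$ denote either $\Op_\F(\V)$ or $\Op^G_\F(\V)$. Define $U\colon\M\to\V^S$ by $U\P=(\P(C))_{C\in S}$ in the first case and by $U\O=U\iota_*\O$ in the second. Writing $\mathbb F$ for the usual free operad monad, the left adjoint $F$ of $U$ is given respectively by
\begin{equation}\label{FREE EQ}
FY=\mathbb F_G\Big(\coprod_{D\in S}\Sigma_G(-,D)\cdot Y_D\Big),
\qquad
FY=\mathbb F\Big(\coprod_{D\in S}(G\times\Sigma_{n_D}^{op})/\Gamma_D\cdot Y_D\Big).
\end{equation}
By uniqueness of adjoints, $\iota^*F\cong F$.

Both $\mathbb F_G$ and $\mathbb F$ are colimits of finite tensor products, so they preserve reflexive coequalizers and filtered colimits. Therefore $\M$ is bicomplete, and colimits of these two kinds are computed in each level $\P(C)$, resp.\ in each arity $\O(n)$.

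Now let $\V$ be a model category, and give $\V^S$ the levelwise model structure. By definition, a map $f$ of $\M$ is a \emph{weak equivalence} or \emph{fibration} if $Uf$ is one, and a \emph{cofibration} if it has the left lifting property against trivial fibrations.

\begin{definition}
For $\P\in\M$ and $Y\in\V^S$, set $\P\gen Y=\P\amalg FY$.

Let $u\colon A\to B$ be a cofibration of $\V$, regarded as a map of $\V^S$ concentrated at some $D\in S$, and let $a\colon A\to(U\P)_D$ be any map. The map $\P\to\P[u]=\P\amalg_{FA}FB$ is called a \emph{cell attachment}. An object of $\M$ is \emph{cellular} if it is obtained from the initial object by a transfinite composite of cell attachments.
\end{definition}

Comparing universal properties gives a reflexive coequalizer
\begin{equation}\label{FORK EQ}
\begin{tikzcd}
\P\gen{A\amalg B}\ar[r,shift left,"d_0"]\ar[r,shift right,"d_1"']&\P\gen B\ar[r]&\P[u],
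\end{tikzcd}
\end{equation}
where $d_0$ and $d_1$ are the identity on $\P\gen B$ and are given on $A$ by $u$ and by $a$, respectively. The left adjoint $\iota^*$ commutes with all these constructions, and so preserves cellular objects. Note also that $\P\gen Y$ is cellular if $\P$ is cellular and $Y$ is cofibrant.

\begin{remark}\label{SOURCE REM}
Replacing $u$ by its pushout along $a$ does not change $\P[u]$. Hence, whenever $(U\P)_D$ is cofibrant, we may assume that $A$ and $B$ are cofibrant (cf.\ \cite[\S12.1]{Fre09}).
\end{remark}

\section{Free genuine operads}\label{FREE SEC}

In this section we prove that $\eta$ is invertible at the free objects $FY$. The point is that labeling the vertices of a tree by generators removes all of its automorphisms, so that the colimit \eqref{FG EQ} becomes a coproduct.

\begin{definition}
A \emph{labeling} of a $G$-tree $T$ is a choice, for each $v\in V_G(T)$, of an object $D_v\in S$ and a quotient $T_v\to D_v$. Equivalently, it identifies the corolla at each vertex of $T$ with a component of some $D\in S$, in a $G$-equivariant way.

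A \emph{term of arity $C\in\Sigma_G$} is a labeled $G$-tree $T$ together with an isomorphism $C\cong\lr(T)$. We write $\T(C)$ for the set of isomorphism classes of such terms.
\end{definition}

Labelings pull back along quotients. For $Y\in\V^S$ and $T$ labeled, we set $Y^T=\bigotimes_{v\in V_G(T)}Y_{D_v}$, so that a label-preserving quotient $T'\to T$ induces a diagonal $Y^T\to Y^{T'}$.

Given a labeled $T$ and a map $f\colon C\to\lr(T)$, let $f^*T$ be the $G$-tree having, for each component $c$ of $C$, a copy of the component of $T$ corresponding to $f(c)$. This is a term of arity $C$, and the evident quotient $f^*T\to T$ preserves labels and induces $f$. Any other such quotient from a term of arity $C$ to $T$ factors through a unique isomorphism of that term with $f^*T$. In particular, $\T$ is a presheaf on $\Sigma_G$.

\begin{lemma}\label{TERM LEM}
Let $C\in\Sigma_G$, and let $\pi\colon G\cdot C_n\to C$ be as in \S\ref{GENOP SEC}.
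\begin{enumerate}[(a)]
\item Terms have no nontrivial automorphisms.
\item The free genuine operad on $Y$ is given by $FY(C)\cong\coprod_{T\in\T(C)}Y^T$, with a map $g\colon C'\to C$ acting through the diagonals $Y^T\to Y^{g^*T}$.
\item The map $\pi^*\colon\T(C)\to\T(G\cdot C_n)^{\Gamma_C}$ is bijective, and $V_G(T)=V_G(\pi^*T)/\Gamma_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of a term fixes the roots. If it fixes the output edge of a vertex then, since it preserves the label of that vertex, it fixes the input edges too. Moving up the trees proves (a).

For (b), substitute \eqref{FREE EQ} into \eqref{FG EQ} and distribute $\otimes$ over coproducts. This exhibits $FY(C)$ as the colimit of the contravariant functor $(T,f)\mapsto Y^T$ on the category of labeled $G$-trees with a map $f\colon C\to\lr(T)$. By the discussion above, $(T,f)\mapsto f^*T$ is right adjoint to the inclusion of the full subcategory of terms, so the colimit can be computed on that subcategory. Maps between terms are bijective on components and thus invertible, so by (a) the subcategory is equivalent to the set $\T(C)$. The action of $g$ sends $(T,f)$ to $(T,fg)$, and is therefore as stated.

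For (c), let $\widetilde T$ be a term whose class is fixed by $\Gamma_C$. This means that each $\gamma\in\Gamma_C$ lifts to an automorphism of the labeled $G$-tree $\widetilde T$. By (a) the lifts are unique, so they define an action of $\Gamma_C$, which is free on components. Hence $T=\widetilde T/\Gamma_C$ is a labeled $G$-tree with $\lr(T)=(G\cdot C_n)/\Gamma_C=C$, and the quotient $\widetilde T\to T$ identifies $\widetilde T$ with $\pi^*T$. Conversely, $(\pi^*T)/\Gamma_C=T$ for every term $T$ of arity $C$. This gives both injectivity and the claim about vertices.
\end{proof}

\begin{proposition}\label{FREE PROP}
Suppose that $\V$ satisfies \textup{(i)--(vi)} and $Y\in\V^S$ is cofibrant, or that $\V$ is $(\Set,\times)$ or $(\Set_*,\wedge)$ and $Y$ is arbitrary. Then $\eta\colon FY\to\iota_*\iota^*FY$ is an isomorphism.
\end{proposition}

\begin{proof}
Fix $C\in S$ and write $\Gamma=\Gamma_C$. By \eqref{UNIT EQ} and Lemma \ref{TERM LEM}(b), the unit at $C$ is the composite
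\[
\coprod_{T\in\T(C)}Y^T\longrightarrow
\coprod_{T\in\T(C)}\big(Y^{\pi^*T}\big)^\Gamma\longrightarrow
\Big(\coprod_{\widetilde T\in\T(G\cdot C_n)}Y^{\widetilde T}\Big)^\Gamma.
\]
The stabilizer of $\widetilde T$ acts on $Y^{\widetilde T}$ by permuting equal factors. Since $V_G(T)=V_G(\pi^*T)/\Gamma$, the first map is thus invertible by (vi). Further, $Y^{\widetilde T}$ is genuinely cofibrant for this action, by (iv) applied to the maps $\emptyset\to Y_D$, Lemma \ref{GEN LEM}(a),(b), and the cofibrancy of $\mathbf 1$. The second map is then invertible by Lemmas \ref{GEN LEM}(d) and \ref{TERM LEM}(c).

In $\Set$ and $\Set_*$, both (vi) and the conclusion of Lemma \ref{GEN LEM}(d) hold for all objects by inspection, so the same argument applies.
\end{proof}

\begin{example}
Let $G=\{1,g\}$. Take binary generators $Y_\mu$ of a type $\mu$ satisfying $g\mu=\mu\cdot(12)$, and nullary generators $Y_c$ of a type $c$ on which $G$ acts freely. Each of the four terms $\mu(c,c)$, $\mu(gc,gc)$, $\mu(c,gc)$, $\mu(gc,c)$ contributes $Y_\mu\otimes Y_c^{\otimes2}$ to $FY(G\cdot C_0)$. The element $g$ exchanges the first two summands, and swaps the factors $Y_c$ in each of the last two. The fixed points are two copies of $Y_\mu\otimes Y_c$, one for each of the corresponding terms of arity $G/G\cdot C_0$.
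\end{example}

\begin{corollary}\label{SSET COR}
If $\V$ is $\sSet$ or $\sSet_*$, then $\eta$ is invertible at every cellular $\P\in\Op_\F(\V)$.
\end{corollary}

\begin{proof}
Operads of either kind in $\V$ are simplicial objects in the corresponding operads of (pointed) sets, and $F$, $\iota^*$, $\iota_*$ and colimits are all computed degreewise. In each degree $m$ a cofibration $u$ has the form $A_m\to A_m\amalg Y$, so that $\P[u]_m=\P_m\gen Y$. Hence a cellular $\P$ is free in each degree, and Proposition \ref{FREE PROP} applies.
\end{proof}

\section{Free extensions and fixed points}\label{EXT SEC}

This section concerns only ordinary $G$-operads, and assumes only that $\V$ satisfies (i)--(iv). Its goal is the following result.

\begin{proposition}\label{EXT PROP}
Let $\O\in\Op^G_\F(\V)$ be cellular, $\O\to\O[u]$ a cell attachment along $u\colon A\to B$, and $n\geq0$.
\begin{enumerate}[(a)]
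\item In $\V^{G\times\Sigma_n^{op}}$, the object $\O(n)$ is genuinely cofibrant and $\O(n)\to\O[u](n)$ is a genuine cofibration, which is trivial if $u$ is.
\item If $A$ is cofibrant then, for every $\Gamma\leq G\times\Sigma_n^{op}$, the following is a coequalizer:
\[
\O\gen{A\amalg B}(n)^\Gamma\rightrightarrows\O\gen B(n)^\Gamma\longrightarrow\O[u](n)^\Gamma.
\]
\end{enumerate}
\end{proposition}

We will expand $\O\gen Y$ as a power series in $Y$, and we begin with the relevant statement about such series.

\subsection{A coequalizer preserved by fixed points}

Let $K$ be a finite group and $u\colon A\to B$ a cofibration of $\V$ with $A$ cofibrant. Let $E$ be a functor from finite sets and bijections to $\V^K$, and write $\underline k=\{1,\dots,k\}$ and $E_k=E(\underline k)$. Suppose given maps
\[
\alpha_L\colon E(M)\otimes A^{\otimes L}\longrightarrow E(M\setminus L),\qquad L\subseteq M,
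\]
in $\V^K$ which are natural for bijections of pairs $(M,L)$ and satisfy
\begin{equation}\label{ALPHA EQ}
\alpha_\emptyset=\mathrm{id},\qquad
\alpha_{L'}\circ(\alpha_L\otimes A^{\otimes L'})=\alpha_{L\sqcup L'}.
\end{equation}
Set $E_{p,q}=E_{p+q}\otimes_{\Sigma_p\times\Sigma_q}(A^{\otimes p}\otimes B^{\otimes q})$. Then $u$ induces maps $d_0\colon E_{p,q}\to E_{0,p+q}$ and $\alpha$ induces maps $d_1\colon E_{p,q}\to E_{0,q}$. We form their coequalizer
\begin{equation}\label{Z EQ}
\coprod_{p,q\geq0}E_{p,q}\rightrightarrows\coprod_{q\geq0}E_{0,q}\longrightarrow Z.
\end{equation}

\begin{lemma}\label{FORK LEM}
Suppose that each $E_k$ is genuinely cofibrant in $\V^{K\times\Sigma_k}$. Then:
\begin{enumerate}[(a)]
\item $E_0\to Z$ is a genuine cofibration in $\V^K$, which is trivial if $u$ is;
\item for every $H\leq K$, the functor $(-)^H$ preserves the coequalizer \eqref{Z EQ}.
\end{enumerate}
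\end{lemma}

\begin{proof}
Let $Z_k$ be the coequalizer of the part of \eqref{Z EQ} with $p+q\leq k$, so that $Z_0=E_0$ and $Z=\colim_kZ_k$. For $k\geq1$ the source of $u^{\square k}$ is
\[
Q_k=\colim_{\emptyset\neq L\subseteq\underline k}A^{\otimes L}\otimes B^{\otimes\underline k\setminus L},
\]
where subsets are ordered by reverse inclusion. Set $\partial_k=E_k\otimes_{\Sigma_k}Q_k$. By (iv) and Lemma \ref{GEN LEM}(a),(b), the map $i=E_k\otimes_{\Sigma_k}u^{\square k}\colon\partial_k\to E_{0,k}$ is a genuine cofibration, trivial if $u$ is. The subsets of size $p$ give maps $j_p\colon E_{p,k-p}\to\partial_k$ for $1\leq p\leq k$, and $ij_p=d_0$. The key claim is that
\begin{equation}\label{EPI EQ}
\text{for each $H\leq K$, the maps $j_1^H,\dots,j_k^H$ are jointly epimorphic.}
\end{equation}
Indeed, build $Q_k$ from $\emptyset$ by adjoining the subsets $L$ in order of decreasing size. Those of size $p$ are adjoined by a pushout along $\Sigma_k\cdot_{\Sigma_p\times\Sigma_q}(A^{\otimes p}\otimes u^{\square q})$, where $q=k-p$ and $u^{\square0}$ denotes $\emptyset\to\mathbf 1$. Hence $\partial_k$ is built from $\emptyset$ by successive pushouts along the maps
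\[
E_k\otimes_{\Sigma_p\times\Sigma_q}(A^{\otimes p}\otimes u^{\square q}),\qquad p=k,\dots,1,
\]
whose targets $E_{p,q}$ map to $\partial_k$ by $j_p$. These are again genuine cofibrations, since $A$ is cofibrant. So $(-)^H$ preserves the pushouts by Lemma \ref{GEN LEM}(c), and \eqref{EPI EQ} follows.

Next, for nonempty $L\subseteq\underline k$, consider the composite
\[
E_k\otimes A^{\otimes L}\otimes B^{\otimes\underline k\setminus L}
\xrightarrow{\ \alpha_L\ }
E(\underline k\setminus L)\otimes B^{\otimes\underline k\setminus L}
\longrightarrow E_{0,k-|L|}\longrightarrow Z_{k-1}.
\]
If $L\subseteq L'$, the composites for $L$ and for $L'$ give two maps out of $E_k\otimes A^{\otimes L'}\otimes B^{\otimes\underline k\setminus L'}$. By \eqref{ALPHA EQ}, these are obtained by using $\alpha_L$ to map to $E_{|L'\setminus L|,\,k-|L'|}$ and then applying $d_0$, resp.\ $d_1$. As that summand has total degree $k-|L|<k$, the two maps agree. By naturality of $\alpha$, the composites thus assemble to a map $\varphi\colon\partial_k\to Z_{k-1}$ such that $\varphi j_p$ is the map induced by $d_1$.

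By definition, a map out of $Z_k$ is a pair of maps out of $Z_{k-1}$ and $E_{0,k}$ that agree, via $d_1$ and $d_0$, on $E_{p,k-p}$ for $1\leq p\leq k$. By \eqref{EPI EQ} for the trivial subgroup, this is the same as agreeing on $\partial_k$. Hence
\[
\begin{tikzcd}
\partial_k\ar[r,"\varphi"]\ar[d,"i"']&Z_{k-1}\ar[d]\\
E_{0,k}\ar[r]&Z_k
\end{tikzcd}
\]
is a pushout, which proves (a).

By Lemma \ref{GEN LEM}(c) this square remains a pushout after applying $(-)^H$, and we can read the last argument backwards. Namely, by \eqref{EPI EQ}, a map out of $Z_k^H$ is a pair of maps out of $Z_{k-1}^H$ and $E_{0,k}^H$ that agree on each $E_{p,k-p}^H$. Inducting on $k$ and using $Z^H=\colim_kZ_k^H$, we see that $Z^H$ is the coequalizer of $\coprod E_{p,q}^H\rightrightarrows\coprod E_{0,q}^H$. Since each $E_{p,q}$ is genuinely cofibrant, $(-)^H$ commutes with these coproducts, and (b) follows.
\end{proof}

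\subsection{Enveloping operads and the proof of Proposition \ref{EXT PROP}}

To obtain the power series expansion of $\O\gen Y$, we adjoin formal variables to $\V$. Let $\W$ be the category of $\V$-valued functors on the groupoid of finite sets over $S$, with the convolution product
\[
(X\otimes X')(J)=\coprod_{J=J'\sqcup J''}X(J')\otimes X'(J'').
\]
We regard $\V$ as the subcategory of functors concentrated at $J=\emptyset$. Let $x\in\W^S$ be the family in which $x_D$ takes the value $\mathbf 1$ on singletons over $D$ and $\emptyset$ elsewhere. For $Y\in\W^S$ one has the substitution functor
\[
(-)\circ Y\colon\W\to\W,\qquad X\circ Y=\colim_JX(J)\otimes Y^{\otimes J},
\]
where $Y^{\otimes J}$ has one factor $Y_D$ for each element of $J$ over $D$. As is well known (cf.\ \cite{Kel05}, \cite[Ch.~2]{Fre09}), this functor is cocontinuous and strong symmetric monoidal, naturally in $Y$. It fixes $\V$ and sends $x$ to $Y$.

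The second formula in \eqref{FREE EQ} defines $F$ over any cocomplete closed symmetric monoidal category. A cocontinuous strong symmetric monoidal functor commutes with $\mathbb F$, and thus with $F$. It also preserves colimits of operads, since these can be built from coproducts of free operads by reflexive coequalizers. For $\O\in\Op^G(\V)$, we now set
\[
\widehat\O=\O\gen x\in\Op^G(\W),
\]
and write $\widehat\O(J;n)\in\V^{G\times\Sigma_n^{op}\times\operatorname{Aut}(J)}$ for the value of $\widehat\O(n)$ at $J$. These objects play the role of the enveloping operad of $\O$. Applying $(-)\circ Y$ gives a natural isomorphism $\widehat\O\circ Y\cong\O\gen Y$. In particular, $\widehat\O(\emptyset;n)=\O(n)$. For $Y\in\V^S$, expanding the tensor powers of $x\amalg Y$ gives
\begin{equation}\label{SERIES EQ}
\widehat{\O\gen Y}(J;n)=\O\gen{x\amalg Y}(J;n)\cong\colim_M\ \widehat\O(J\sqcup M;n)\otimes Y^{\otimes M}.
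\end{equation}

\begin{lemma}\label{ENV LEM}
Let $\O\to\O[u]$ be a cell attachment at $D\in S$, and fix $J$ and $n$. Set $K=G\times\Sigma_n^{op}\times\operatorname{Aut}(J)$ and $E(M)=\widehat\O(J\sqcup M;n)$, with $M$ lying over $D$. There are natural maps $\alpha_L$ satisfying \eqref{ALPHA EQ} for which \eqref{Z EQ} is the diagram
\[
\widehat{\O\gen{A\amalg B}}(J;n)\rightrightarrows\widehat{\O\gen B}(J;n)\longrightarrow\widehat{\O[u]}(J;n).
\]
\end{lemma}

\begin{proof}
The displayed diagram is \eqref{FORK EQ} for the operad $\widehat\O$, evaluated at $(J;n)$, and so is a coequalizer. Formula \eqref{SERIES EQ} identifies its first two objects and, by naturality, the map $d_0$.

The attaching map $a$ defines a map $\bar a\colon\O\gen{x\amalg A}\to\O\gen x$. By \eqref{SERIES EQ}, this consists of maps $\widehat\O(J'\sqcup L;n)\otimes A^{\otimes L}\to\widehat\O(J';n)$, natural in $J'$ and $L$, and we take these as the $\alpha_L$. Since $\bar a$ is the identity on $\O\gen x$, we have $\alpha_\emptyset=\mathrm{id}$.

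For any $Y\in\W^S$, the map $\O\gen{Y\amalg A}\to\O\gen Y$ defined by $a$ is the image of $\bar a$ under $(-)\circ Y$, and so is also given by the $\alpha_L$. Taking $Y=x\amalg B$ identifies $d_1$. Taking $Y=x\amalg A$ shows that the two sides of the second equation in \eqref{ALPHA EQ} are components of two maps $\O\gen{x\amalg A\amalg A}\to\O\gen x$. One applies $a$ to the two copies of $A$ in turn, and the other first folds them together. These maps agree on $\O\gen x$ and on each copy of $A$, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{EXT PROP}]
Call $\O$ \emph{good} if every $\widehat\O(J;n)$ is genuinely cofibrant. The initial operad is good. Indeed, in that case $\widehat\O=Fx$ is obtained from its analogue in $\Set$ by applying $(-)\cdot\mathbf 1$, and $\mathbf 1$ is cofibrant.

Let $\O$ be good and consider a cell attachment. Then $U\O$ is cofibrant by Lemma \ref{GEN LEM}(c), so by Remark \ref{SOURCE REM} we may assume that $A$ is cofibrant. The objects $E_k$ of Lemma \ref{ENV LEM} are genuinely cofibrant, by restriction along $\operatorname{Aut}(J)\times\Sigma_k\to\operatorname{Aut}(J\sqcup\underline k)$. Lemma \ref{FORK LEM}(a) now shows that each map $\widehat\O(J;n)\to\widehat{\O[u]}(J;n)$ is a genuine cofibration, trivial if $u$ is. As $\O\mapsto\widehat\O(J;n)$ preserves directed colimits, transfinite induction shows that every cellular $\O$ is good.

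Taking $J=\emptyset$ gives (a), and Lemma \ref{FORK LEM}(b) for $J=\emptyset$ gives (b).
\end{proof}

\section{Cofibrancy and the Quillen equivalence}\label{COF SEC}

\subsection{Cellular genuine operads}

We can now carry out the induction described in the introduction.

\begin{proposition}\label{CELL PROP}
If $\V$ satisfies \textup{(i)--(vi)}, then $\eta$ is invertible at every cellular $\P\in\Op_\F(\V)$.
\end{proposition}

\begin{proof}
Let $(\P_\beta)$ be a sequence of cell attachments building $\P$. We show by induction on $\beta$ that $\eta$ is invertible at $\P_\beta\gen Y$ for every cofibrant $Y\in\V^S$. The case $\beta=0$ is Proposition \ref{FREE PROP}. Limit ordinals follow since $\iota_*\iota^*$ preserves directed colimits, by (iii).

Suppose that $\P_{\beta+1}=\P_\beta[u]$. By the inductive hypothesis $U\P_\beta\cong U\iota^*\P_\beta$, which is cofibrant by Proposition \ref{EXT PROP}(a) and Lemma \ref{GEN LEM}(c). So we may assume that $A$ and $B$ are cofibrant (Remark \ref{SOURCE REM}). Set $\Q=\P_\beta\gen Y$, so that $\P_{\beta+1}\gen Y=\Q[u]$ and $\O=\iota^*\Q$ is cellular. For $C\in S$, with $n=n_C$ and $\Gamma=\Gamma_C$, the unit gives a diagram
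\[
\begin{tikzcd}
\Q\gen{A\amalg B}(C)\ar[r,shift left]\ar[r,shift right]\ar[d,"\eta"']
&\Q\gen B(C)\ar[r]\ar[d,"\eta"']
&\Q[u](C)\ar[d,"\eta"]\\
\O\gen{A\amalg B}(n)^\Gamma\ar[r,shift left]\ar[r,shift right]
&\O\gen B(n)^\Gamma\ar[r]
&\O[u](n)^\Gamma.
\end{tikzcd}
\]
The top row is a coequalizer by \eqref{FORK EQ}, and the bottom row is one by Proposition \ref{EXT PROP}(b). The first two vertical maps are invertible by the inductive hypothesis for $Y\amalg A\amalg B$ and $Y\amalg B$. Hence so is the third.
\end{proof}

\subsection{Existence of the model structures}\label{MODEL SEC}

Let $\M$ be either $\Op_\F(\V)$ or $\Op^G_\F(\V)$. Let $\mathcal I$ and $\mathcal J$ be the generating cofibrations and generating trivial cofibrations of $\V^S$, obtained by placing those of $\V$ at a single $D\in S$. By adjunction, the trivial fibrations (resp.\ fibrations) of $\M$ are the maps with the right lifting property against $F\mathcal I$ (resp.\ $F\mathcal J$).

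\begin{proposition}\label{SEMI PROP}
Suppose that $\V$ satisfies \textup{(i)--(vi)}.
\begin{enumerate}[(a)]
\item Every cofibrant object of $\M$ is a retract of a cellular one.
\item Maps with cofibrant source factor functorially as a cofibration followed by a trivial fibration, and as a trivial cofibration followed by a fibration.
\item Trivial cofibrations with cofibrant source lift against fibrations.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\P$ is cellular and $u$ is a (trivial) cofibration, then $U\P\to U(\P[u])$ is a (trivial) cofibration. For $G$-operads this follows from Proposition \ref{EXT PROP}(a) and Lemma \ref{GEN LEM}(c), and Proposition \ref{CELL PROP} reduces genuine operads to that case. Moreover, $U$ preserves directed colimits, and the sources of $\mathcal I$ (resp.\ $\mathcal J$) are small relative to all cofibrations (resp.\ trivial cofibrations) \cite[Prop.~2.1.16]{Hov99}. Hence the small object argument for $F\mathcal I$ and $F\mathcal J$ applies to maps with cellular source. Applying it to maps out of the initial object gives (a).

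If $\P$ is a retract of a cellular $\P'$, then $\P\to\P[u]$ is a retract of its pushout $\P'\to\P'[u]$. So the previous paragraph applies to every cofibrant $\P$, and it also shows that relative $F\mathcal J$-cell complexes with cofibrant source are weak equivalences. This gives (b), and (c) follows by the retract argument.
\end{proof}

\begin{remark}\label{SMALL REM}
Together with properties that are immediate from the definitions, Proposition \ref{SEMI PROP} gives the semi-model axioms in the form where factorizations are required for cofibrant sources (cf.\ \cite[\S12.1]{Fre09}). The variant \cite[Def.~2.1.1]{BW22} adopted in \cite{BP21} asks for the first factorization in (b) with arbitrary source. This holds as soon as $F\mathcal I$ permits the small object argument. That is a hypothesis of the transfer theorem \cite[Thm.~2.2.1]{BW22} through which \cite{BP21} obtains its semi-model structures, and it is automatic for locally presentable $\V$. The proofs in \S\ref{PROOF SEC} do not use this additional factorization, and so apply to either variant.
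\end{remark}

\begin{proposition}\label{MODEL PROP}
If $\V$ is $\sSet$ or $\sSet_*$, then $\M$ is a model category, cofibrantly generated by $F\mathcal I$ and $F\mathcal J$. In particular, cofibrant objects are retracts of cellular ones.
\end{proposition}

\begin{proof}
By Kan's transfer theorem \cite[Thm.~11.3.2]{Hir03}, it suffices to check that $F\mathcal I$ and $F\mathcal J$ permit the small object argument and that relative $F\mathcal J$-cell complexes are weak equivalences. The first condition holds since $U$ preserves filtered colimits and the generators have finite sources. For the second we use the path object argument (cf.\ \cite[\S2]{BM03}).

Let $\Phi$ be an endofunctor of $\sSet$ that preserves finite limits. Then $\Phi$ induces a lax symmetric monoidal endofunctor of $\V$ that is compatible with diagonals, naturally in $\Phi$. In the pointed case this is because $\Phi X\times\Phi Y\cong\Phi(X\times Y)\to\Phi(X\wedge Y)$ collapses the wedge. Hence $\Phi$ acts levelwise on $\M$, and this action commutes with $U$. Taking $\Phi=\mathrm{Ex}^\infty$ gives a natural weak equivalence $r\colon\P\to R\P$ with fibrant target. Taking $\Phi=(-)^{\Delta^1}$ gives a fibration $(R\P)^{\Delta^1}\to R\P\times R\P$.

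Now suppose that $f\colon\P\to\Q$ lifts against all fibrations. Then $r_\P=gf$ for some $g\colon\Q\to R\P$. The maps $Rf\circ g$ and $r_\Q$ agree on $\P$, so lifting against $(R\Q)^{\Delta^1}\to R\Q\times R\Q$ shows that they are homotopic. Thus both $gf$ and $Rf\circ g$ are weak equivalences, and by two-out-of-six so is $f$.
\end{proof}

\subsection{Proof of Theorems \ref{MAIN THM} and \ref{UNIT THM}}\label{PROOF SEC}

\begin{proof}[Proof of Theorem \ref{UNIT THM}]
The unit is invertible at cellular objects, by Corollary \ref{SSET COR} in the simplicial case and by Proposition \ref{CELL PROP} in general. By Propositions \ref{MODEL PROP} and \ref{SEMI PROP}(a), respectively, every cofibrant object is a retract of a cellular one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN THM}]
Since $U\iota_*=U$, the functor $\iota_*$ preserves and reflects fibrations and weak equivalences. Let $\P$ be cofibrant. The adjoint of a map $f\colon\iota^*\P\to\O$ is $\iota_*f\circ\eta$, and $\eta$ is an isomorphism by Theorem \ref{UNIT THM}. Hence the adjoint is a weak equivalence if and only if $\iota_*f$ is one, which holds if and only if $f$ is one.
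\end{proof}

\end{document}
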